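# A short proof of Smith's Enneper–Weierstrass-type representation of constant Gaussian curvature surfaces in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith proved that, for $0<k<1$, the complete finite-area surfaces of extrinsic curvature $k$ in $\mathbb H^3$ are parametrised homeomorphically by the marked ramified coverings of the sphere. We give a direct proof, based on one scalar equation for the horospherical metric. It uses no pseudo-holomorphic curves, no earlier solution of a Plateau problem, and no asymptotic description of the immersion at its ends.

## 1 - Introduction.

**1.1 - Background.** The outward normal geodesics of a locally convex surface in $\mathbb H^3$ define a map from that surface to the sphere at infinity. In [14], Smith showed that this map classifies the complete finite-area surfaces of constant extrinsic curvature $k\in\,]0,1[$, much as the Enneper–Weierstrass data classify minimal surfaces. His proof rests on a large body of earlier work. Existence, uniqueness and continuity come from the solution [13] of the asymptotic Plateau problem over the disk, which builds on Labourie's theory [7]. Completeness and finiteness of area come from the analysis of ends in [12]. The converse uses several blow-up arguments based on Labourie's compactness theorem [6], a result about pseudo-holomorphic curves. The later treatment [16] of the Plateau problem also starts from Labourie's compactness and existence theorems, and we know of no proof that avoids them.

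The proof below uses none of these results. We encode the surface by its horospherical metric, which satisfies an elliptic equation $F[g]=\kappa$. The degenerate "tubes" of Labourie's theory are ordinary solutions of this equation, namely flat cylinders, so the continuity method applies directly over the punctured surface. A single Schwarz lemma gives uniqueness and all the $C^0$ estimates. For the converse, an integration by parts shows that the Weierstrass map has finite spherical area.

The correspondence between surfaces and conformal metrics is due to Epstein [3]; we use its light-cone form (cf. [4] and [11]). The closest precedent for our construction is the work of Quinn [10], who solves an equivalent equation by the implicit function theorem for closed surfaces in quasi-Fuchsian manifolds, with $k$ near $1$. Horospherical a priori estimates also appear in [16]. Our Schwarz lemma is modelled on those of Ahlfors [1] and Yau [18]. The converse combines the divergence-free tensor of Cheng–Yau [2] with Moser's logarithmic test function [8].

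**1.2 - Main result.** Surfaces are connected and oriented. Let $i:S\to\mathbb H^3$ be an immersion with unit normal $N$, induced metric $I$ and shape operator $A=\nabla N$. It is **locally strictly convex** (LSC) when $A>0$. Its **Weierstrass map** sends $x$ to the endpoint in $\partial_\infty\mathbb H^3=\hat{\mathbb C}$ of the geodesic ray tangent to $N(x)$. For LSC immersions this map is an orientation-preserving local diffeomorphism.

Fix $k\in\,]0,1[$. A **finite-type $k$-surface** is a complete LSC immersion of finite area with $\det A=k$. A **marked covering** $(\tilde S,P,\varphi)$ consists of a compact Riemann surface $\tilde S$, a non-constant holomorphic map $\varphi:\tilde S\to\hat{\mathbb C}$, and a finite set $P$ containing the critical points of $\varphi$, such that $S:=\tilde S\setminus P$ is of hyperbolic type, that is, $\chi(S)<0$.

**Theorem 1.2.1, Smith (2014)**

*(1) For every marked covering $(\tilde S,P,\varphi)$, exactly one finite-type $k$-surface $i:S\to\mathbb H^3$ has Weierstrass map $\varphi$.*

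*(2) Every finite-type $k$-surface arises in this way. That is, with the conformal structure induced by its Weierstrass map $\varphi$, it is a compact Riemann surface minus a finite set $P$, and $\varphi$ extends to a covering ramified only at points of $P$.*

*(3) This bijection is a homeomorphism. More precisely, let $i_n$ and $i$ correspond to $(\tilde S_n,P_n,\varphi_n)$ and $(\tilde S,P,\varphi)$.*

*(a) Let $u_n:\mathbb D\to S_n$ and $u:\mathbb D\to S$ be any holomorphic universal coverings. Then $\varphi_n\circ u_n\to\varphi\circ u$ locally uniformly if and only if $i_n\circ u_n\to i\circ u$ in $C^\infty_{\rm loc}$.*

*(b) Suppose that every $S_n$ is diffeomorphic to $S$. If one of the following holds for some orientation-preserving identifications of $S_n$ with $S$, then all three hold for some such identifications:*

- *(i) $\varphi_n\to\varphi$ uniformly;*
- *(ii) $i_n\to i$ in $C^\infty_{\rm loc}$, and uniformly as maps into the closed ball $\mathbb H^3\cup\partial_\infty\mathbb H^3$;*
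- *(iii) $i_n\to i$ locally uniformly.*

The topologies are left implicit in [14], so we treat both readings. Statement (a) is the continuity that [14] obtains from [13]. It concerns the whole space and allows the topological type to change. The deck groups are the same on both sides, so one may also require them to converge in any chosen sense. Statement (b) is the homeomorphism of strata announced in the abstract of [14], for the topologies later specified in [15].

Besides standard elliptic theory [5] and elementary facts about Riemann surfaces and hyperbolic surfaces, we use three classical theorems, due to Omori, Picard and Hadamard–Stoker. Each is recalled where it is needed.

## 2 - Proof of the theorem.

**2.1 - Horospherical metrics.** View $\mathbb H^3$ as the future unit hyperboloid in $\mathbb R^{3,1}$, and $\partial_\infty\mathbb H^3$ as the set of rays of the future light cone. Fix $o\in\mathbb H^3$. The section $\langle\cdot,o\rangle=-1$ of the cone defines a round metric $g_o$ of curvature $1$ on $\partial_\infty\mathbb H^3$.

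Let $\varphi:S\to\partial_\infty\mathbb H^3$ be a local diffeomorphism. A **conformal metric** is a metric $g=e^{2h}\varphi^*g_o$. We write $K=K_g$ for its curvature. The lift $\psi$ of $\varphi$ to the cone with $\langle\psi,o\rangle=-e^h$ satisfies $\langle d\psi,d\psi\rangle=g$. Let $\psi^*$ be the unique null vector with $\langle\psi^*,d\psi\rangle=0$ and $\langle\psi^*,\psi\rangle=-2$. Since $d\psi^*$ is orthogonal to both $\psi$ and $\psi^*$,
$$d\psi^*=d\psi\circ B$$
for some endomorphism $B=B_g$ of $TS$.

**Lemma 2.1.1**

*$B$ is symmetric, satisfies the Codazzi equation $d^\nabla B=0$, and has trace $-2K$. If $g'=\rho^{-2}g$, then*
$$B_{g'}=\rho^2B_g-2\rho\operatorname{Hess}\rho+|\nabla\rho|^2\operatorname{Id},\qquad K_{g'}=\rho^2(K_g+\Delta\log\rho),\tag{A}$$
*where derivatives are taken with respect to $g$.*

**Proof:** We have $g(B\cdot,\cdot)=-\langle\psi^*,\operatorname{Hess}\psi\rangle$, which is symmetric. The Codazzi equation is the component of $d(d\psi^*)=0$ tangent to $\psi$. The null vectors associated to $g'$ are
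$$\psi'=\rho^{-1}\psi,\qquad\psi'^*=\rho\psi^*-2\,d\psi(\nabla\rho)+\rho^{-1}|\nabla\rho|^2\psi.$$
Differentiating and taking components in $d\psi(TS)$ gives the first formula of (A). The second is the usual law for curvature. Together they show that $\operatorname{tr}B+2K$ is multiplied by $\rho^2$ under a conformal change. It vanishes for $\varphi^*g_o$, where $\psi^*=2o-\psi$ and $B=-\operatorname{Id}$, so it always vanishes. $\square$

If $i$ is an LSC immersion with Weierstrass map $\varphi$, then $\psi=i+N$ is a lift of $\varphi$ and $\psi^*=i-N$. The corresponding metric is the **horospherical metric** of $i$, and
$$g=I\big((\operatorname{Id}+A)\cdot,(\operatorname{Id}+A)\cdot\big)\geq I,\qquad B=(\operatorname{Id}+A)^{-1}(\operatorname{Id}-A).\tag{B}$$
In particular, $g$ is complete when $i$ is, and the eigenvalues of $B$ lie in $]-1,1[$, which we write as $\|B\|<1$.

Conversely, given a conformal metric with $\|B\|<1$, set $i=\frac12(\psi+\psi^*)$ and $N=\frac12(\psi-\psi^*)$. Then $di=\frac12d\psi\circ(\operatorname{Id}+B)$ and $dN=\frac12d\psi\circ(\operatorname{Id}-B)$. Thus $i$ is an LSC immersion with normal $N$, Weierstrass map $\varphi$ and horospherical metric $g$. These two constructions are mutually inverse.

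The point $i(x)$ lies on the horosphere $\langle\cdot,\psi(x)\rangle=-1$, which is centred at $\varphi(x)$ and has signed distance $h(x)$ from $o$. In the Poincaré ball centred at $o$, this horosphere has Euclidean diameter $2/(1+e^{h(x)})$. Hence
$$h\leq d(o,i),\qquad|i-\varphi|_{\rm Euc}\leq2e^{-h}.\tag{C}$$

We need two examples.

- **Disks.** Let $j$ parametrise a totally geodesic plane with unit normal $e$, and take $\psi=j+e$, $\psi^*=j-e$. Then $g$ is the Poincaré metric $g_D$ of a round disk $D\subset\hat{\mathbb C}$, and $B=\operatorname{Id}$.
- **Cylinders.** Let $\gamma(s)$ be a geodesic, let $e(\theta)$ run over its circle of unit normals, and take $\psi=\gamma+e$, $\psi^*=\gamma-e$. Then $g=ds^2+d\theta^2$ and $B=\operatorname{diag}(1,-1)$. In a Möbius coordinate $z$ placing the ends of $\gamma$ at $0$ and $\infty$, we have $g=|dz|^2/|z|^2$.

**2.2 - General properties of the curvature equation.** Set
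$$c=\frac{1+k}{1-k},\qquad m=\sqrt{c^2-1},\qquad\kappa=c-m\in\,]0,1[.$$
For a symmetric endomorphism $B$ with eigenvalues $\tau\pm\sigma$, where $\sigma\geq0$, and trace-free part $B^\circ$, define
$$R=\sqrt{m^2+\sigma^2},\qquad F(B)=\tau+R-m.$$
The function $F$ is smooth and convex, and $F(0)=0$. Its gradient $F'(B)=\frac12(\operatorname{Id}+B^\circ/R)$ is positive definite with trace $1$. In particular, $F$ is increasing and $F(B+\epsilon\operatorname{Id})=F(B)+\epsilon$. For a conformal metric $g$, write
$$F[g]=F(B_g),\qquad Lv=\operatorname{tr}\big(F'(B_g)\operatorname{Hess}v\big).$$
Since $\tau=-K_g$, we always have $F[g]\geq-K_g$.

**Lemma 2.2.1**

*A conformal metric $g$ is the horospherical metric of an LSC immersion with $\det A=k$ if and only if $F[g]=\kappa$ and $K_g<0$. In that case $(1-k)\,d\mathrm{Area}_I=-K_g\,d\mathrm{Area}_g$.*

**Proof:** We have
$$\det(\operatorname{Id}-B)-k\det(\operatorname{Id}+B)=(1-k)\big((c-\tau)^2-R^2\big).$$
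When $\|B\|<1$, the equation $\det A=k$ is therefore equivalent to $\tau=c-R$, that is, to $F(B)=\kappa$.

Suppose now that $\tau=c-R$. The eigenvalues $c-(R\mp\sigma)$ move apart as $\sigma$ increases, while $\tau$ decreases. At $\sigma=1$ the eigenvalues are $\pm1$ and $\tau=0$. Thus $\|B\|<1$ if and only if $\tau>0$.

Finally, $(1-k)\det(\operatorname{Id}+B)=\det(\operatorname{Id}+B)-\det(\operatorname{Id}-B)=4\tau$, which gives the area formula. $\square$

Recall **Omori's maximum principle** [9]. If $v$ is a $C^2$ function, bounded below, on a complete surface whose curvature is bounded below, then there are points $x_n$ and numbers $\epsilon_n\to0$ with $v(x_n)\to\inf v$, $|\nabla v(x_n)|\to0$ and $\operatorname{Hess}v(x_n)\geq-\epsilon_n\operatorname{Id}$.

**Lemma 2.2.2, Schwarz lemma**

*Let $g$ and $g'$ be conformal metrics, and let $0<a\leq b$. If $g$ is complete, $F[g]\leq b$ and $F[g']\geq a$, then $g'\leq(b/a)g$.*

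**Proof:** Write $g'=\rho^{-2}g$. We may suppose that $\inf\rho<1$. Since $K_g\geq-b$, Omori's principle applies to $\rho$. At the resulting points, (A) gives $B_{g'}\leq\rho^2B_g+o(1)\operatorname{Id}$. By monotonicity and convexity of $F$,
$$a\leq F(\rho^2B_g)+o(1)\leq\rho^2F(B_g)+o(1)\leq\rho^2b+o(1).$$
Thus $\inf\rho^2\geq a/b$. $\square$

**Lemma 2.2.3**

*Let $g$ be a complete conformal metric of bounded curvature with $F[g]\geq0$. If $\Delta F[g]\leq2M^2$ for some $M\geq0$, then $K\leq M$. If $F[g]$ is constant, then either $K<0$ everywhere or $K\equiv0$.*

**Proof:** Commuting derivatives in the Codazzi equation gives Simons' identity $\Delta B=\operatorname{Hess}(\operatorname{tr}B)+2KB^\circ$ (cf. [2]). By convexity of $F$,
$$\Delta F[g]\geq\operatorname{tr}\big(F'(B)\Delta B\big)=-2LK+2\frac{\sigma^2}{R}K.\tag{D}$$
Moreover, $\sigma^2/R\geq R-m=F[g]+K\geq K$. Wherever $K>0$, it follows that $K^2\leq M^2+LK$. Omori's principle applied to $-K$ now yields $K\leq M$.

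If $F[g]$ is constant, then $K\leq0$, and (D) reads $(L-\sigma^2/R)K\geq0$. The strong maximum principle gives the alternative. $\square$

**Remark:** This alternative is the counterpart of Labourie's dichotomy between immersed surfaces and tubes [6].

**Lemma 2.2.4**

*Let $g$ and $g'=\rho^{-2}g$ be smooth conformal metrics over a coordinate disk. Suppose given bounds for $\log\rho$ and $B_{g'}$, and bounds in every $C^j$ norm for $g$, $g^{-1}$, $B_g$ and $F[g']$. Then, over any smaller disk, every derivative of $\rho$ is bounded in terms of these bounds.*

**Proof:** The second formula of (A) bounds $\Delta\log\rho$, and hence bounds $\nabla\rho$ in the interior. The first formula then bounds $\operatorname{Hess}\rho$. Thus $\rho$ is a $C^2$-bounded solution of
$$F\big(\rho^2B_g-2\rho\operatorname{Hess}\rho+|\nabla\rho|^2\operatorname{Id}\big)=F[g'],$$
and this equation is uniformly elliptic along $\rho$, because $B_{g'}$ is bounded. For equations in two variables, these facts give an interior $C^{2,\alpha}$ bound by Nirenberg's estimate ([5], §17.3). The Schauder estimates bound the higher derivatives. $\square$

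**2.3 - Extension of the Weierstrass map.** Let $i:S\to\mathbb H^3$ be a finite-type $k$-surface, with Weierstrass map $\varphi$ and horospherical metric $g=e^{2h}\varphi^*g_o$. The metric $I$ is complete, has finite area and has curvature $k-1<0$. Hence $\chi(S)<0$, and $S$ is the union of a compact set and finitely many cusps $[0,\infty[\,\times S^1$, on each of which $I=dt^2+e^{-2t\sqrt{1-k}}d\theta^2$. Extend $t$ by zero over the compact set. For $T>0$, let $\eta_T=\max(1-t/T,0)$, a compactly supported Lipschitz function.

**Lemma 2.3.1**

*There is a constant $C$ such that $\int_S|d\eta_T|_g^2\,d\mathrm{Area}_g\leq C/T$ for all $T$.*

**Proof:** In this proof, derivatives are taken with respect to $I$. The tensor
$$E=\det(\operatorname{Id}+A)\,(\operatorname{Id}+A)^{-1}=(1+\operatorname{tr}A)\operatorname{Id}-A$$
is positive, and is divergence-free by the Codazzi equation. In the cusps $\operatorname{Hess}t\leq0$, so $\operatorname{div}(E\nabla t)=\operatorname{tr}(E\operatorname{Hess}t)\leq0$. The flux $\int_{\{t=r\}}I(E\nabla t,\nabla t)\,dl$ is therefore non-increasing in $r$, and is bounded by the flux $C$ through the boundaries of the cusps. By (B) and the positivity of $A$,
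$$|dt|_g^2\,d\mathrm{Area}_g=\big|(\operatorname{Id}+A)^{-1}\nabla t\big|_I^2\det(\operatorname{Id}+A)\,d\mathrm{Area}_I\leq I(E\nabla t,\nabla t)\,d\mathrm{Area}_I.$$
The integral of this over $\{0<t<T\}$ is at most $CT$. Dividing by $T^2$ gives the result. $\square$

**Lemma 2.3.2**

*The metric $\varphi^*g_o$ has finite area.*

**Proof:** Derivatives and integrals are now taken with respect to $g$. By (A) and Lemma 2.2.1,
$$\Delta h=e^{-2h}-K_g\geq e^{-2h}.$$
By (C), $h-t$ is bounded above. For large $T$, the function $v=2T-h$ is therefore positive over the support of $\eta=\eta_T$. Integrating by parts,
$$\int_S\frac{\eta^2}{v}e^{-2h}\leq\int_S\frac{\eta^2}{v}\Delta h=-\int_S\Big(\frac{2\eta}{v}\,g(\nabla\eta,\nabla h)+\frac{\eta^2}{v^2}|\nabla h|^2\Big)\leq\int_S|\nabla\eta|^2\leq\frac CT.$$
As $T\to\infty$, $2T\eta^2/v$ tends pointwise to $1$. By Fatou's lemma, $\int_Se^{-2h}\leq2C$, and this integral is the area of $\varphi^*g_o$. $\square$

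**Proposition 2.3.3**

*$(S,\varphi)$ extends to a marked covering.*

**Proof:** With the conformal structure of $g$, each open cusp is an annulus $\{r_0<|w|<r_2\}$, where $r_0\geq0$ and $t\to\infty$ as $|w|\to r_0$. Fix $r_1\in\,]r_0,r_2[$. For large $T$, $\eta_T$ is at least $1/2$ on $\{|w|=r_1\}$ and vanishes for $|w|$ near $r_0$. If $r_0>0$, the Cauchy–Schwarz inequality along radii bounds its Dirichlet energy below by $\pi/(2\log(r_1/r_0))$. Since this energy is conformally invariant, that contradicts Lemma 2.3.1. Every end is thus a puncture.

By Picard's theorem, a meromorphic function with an isolated essential singularity takes all but at most two values infinitely often. Lemma 2.3.2 excludes this, so $\varphi$ extends meromorphically over the punctures. It has no critical points in $S$, since it is a local diffeomorphism there. $\square$

**2.4 - Construction of the immersion.** Let $(\tilde S,P,\varphi)$ be a marked covering. Near each $p\in P$, choose a local coordinate $w$ and a Möbius coordinate $z$ such that $z\circ\varphi=w^d$. Let $g_1$ be a conformal metric on $S$ equal to $\varphi^*(|dz|^2/|z|^2)$ near each $p$. Its ends are flat half-cylinders, on which $B_{g_1}=\operatorname{diag}(1,-1)$. Bounds on derivatives, and the Hölder spaces $C^{j,\alpha}(S)$, will be uniform over $S$ with respect to $g_1$.

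**Lemma 2.4.1**

*There is a smooth function $v$ on $\tilde S$ such that $g_0=e^{2v}g_1$ has negative curvature. For this metric, $B_{g_0}$ is bounded together with all its derivatives, and $a\leq F[g_0]\leq b$ for some constants $0<a\leq\kappa\leq b$.*

**Proof:** By the Gauss–Bonnet theorem, the compactly supported form $K_{g_1}d\mathrm{Area}_{g_1}$ has integral $2\pi\chi(S)<0$. Choose an everywhere negative smooth $2$-form $\omega$ on $\tilde S$ with the same integral. Solve the Poisson equation $d{*}dv=K_{g_1}d\mathrm{Area}_{g_1}-\omega$ on $\tilde S$. The curvature form of $g_0$ is then $\omega$, so that $F[g_0]\geq-K_{g_0}>0$.

Along the end at $p$, $v$ tends to $v(p)$ and all its derivatives with respect to $g_1$ tend to zero. By (A), $B_{g_0}$ and its derivatives are bounded, and $F[g_0]$ tends to $\sqrt{m^2+e^{-4v(p)}}-m>0$. $\square$

Write $g_0=e^{2h_0}\varphi^*g_o$. Since $g_0$ is comparable to $|dw|^2/|w|^2$ near each marked point, $h_0$ tends to $+\infty$ at $P$.

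**Proposition 2.4.2**

*There is a smooth metric $g=\rho^{-2}g_0$ with $F[g]=\kappa$ such that $\log\rho$ and all its derivatives are bounded.*

**Proof:** For $\lambda\in[0,1]$, set $f_\lambda=(1-\lambda)F[g_0]+\lambda\kappa$, so that $a\leq f_\lambda\leq b$. Fix $\alpha\in\,]0,1[$. Let $J$ be the set of those $\lambda$ for which
$$F[\rho^{-2}g_0]=f_\lambda$$
has a solution $\rho\in C^{2,\alpha}(S)$ with $\inf\rho>0$. Then $0\in J$. Any such solution is smooth by elliptic regularity, and $g=\rho^{-2}g_0$ is complete with bounded curvature.

*$J$ is closed.* Applying Lemma 2.2.2 in both directions gives $a/b\leq\rho^2\leq b/a$. Hence $\Delta_gf_\lambda=\rho^2\Delta_{g_0}f_\lambda$ is bounded independently of $\lambda$. Lemma 2.2.3 then gives $-b\leq K_g\leq M$, with $M$ independent of $\lambda$. Since $\tau=-K_g$ and $\sigma\leq R=f_\lambda+K_g+m$, this bounds $B_g$. Lemma 2.2.4, applied over disks of a fixed size, bounds every derivative of $\rho$, uniformly over $S$ and in $\lambda$. Closedness follows from the Arzelà–Ascoli theorem.

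*$J$ is open.* The map $\rho\mapsto F[\rho^{-2}g_0]$ is $C^1$ from an open subset of $C^{2,\alpha}(S)$ to $C^{0,\alpha}(S)$. By (A), its derivative at a solution, in the direction $\rho v$, is $-2(L-q)v$, where
$$q=\operatorname{tr}\big(F'(B_g)B_g\big)\geq F(B_g)\geq a>0$$
by convexity. The operator $L-q$ is uniformly elliptic, with coefficients in $C^{0,\alpha}(S)$. It is injective, by Omori's principle applied to $\pm v$.

To see that it is surjective, take $f\in C^{0,\alpha}(S)$ and solve $(L-q)v=f$ with zero boundary values over an exhaustion of $S$ by smooth compact domains. The maximum principle gives $|v|\leq\sup|f|/a$. By the interior Schauder estimates, a subsequence of these solutions converges to a solution in $C^{2,\alpha}(S)$. Openness now follows from the inverse function theorem.

Hence $1\in J$. $\square$

**Proposition 2.4.3**

*Exactly one finite-type $k$-surface has Weierstrass map $\varphi$.*

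**Proof:** Let $g=\rho^{-2}g_0$ be as above. If $K_g\equiv0$, then $\Delta_{g_0}\log\rho=-K_{g_0}>0$. This is impossible, since a bounded subharmonic function on $S$ extends subharmonically to $\tilde S$ and is therefore constant. Thus $K_g<0$, by Lemma 2.2.3. By Lemma 2.2.1, $g$ is the horospherical metric of an LSC immersion $i$ with $\det A=k$ and Weierstrass map $\varphi$.

The function $h=h_0-\log\rho$ tends to $+\infty$ at $P$. By (C), $i(x)$ tends to the ideal point $\varphi(p)$ as $x$ tends to $p\in P$. Hence $i$ is proper, and so complete. Furthermore,
$$(1-k)\,d\mathrm{Area}_I=-K_g\,d\mathrm{Area}_g=-\omega-d{*}d\log\rho.$$
Integrate this over $S$ with its cylinders truncated. The boundary circles have bounded length and $d\log\rho$ is bounded, so the integrals remain bounded as the circles move out to infinity. Thus $i$ has finite area.

If $i'$ is another such surface, its horospherical metric $g'$ is complete and satisfies $F[g']=\kappa$. Lemma 2.2.2 gives $g'\leq g$ and $g\leq g'$, so that $i'=i$. $\square$

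**2.5 - Continuity.** The analytic content of part (3) is the following.

**Proposition 2.5.1**

*Let $i_n$ and $i$ be complete LSC immersions of a surface $S$ with $\det A=k$. Suppose that their Weierstrass maps satisfy $\varphi_n\to\varphi$ in $C^\infty_{\rm loc}$, and that the horospherical metrics $g_n=e^{2h_n}\varphi_n^*g_o$ are bounded below by a fixed complete metric. Then $i_n\to i$ in $C^\infty_{\rm loc}$.*

**Proof:** Given $x\in S$, there is a round disk $D$ about $\varphi(x)$ over which $\varphi_n$, for large $n$, has an inverse branch converging to the branch of $\varphi^{-1}$ through $x$. The complete metric $\kappa^{-1}g_D$ has $B=\kappa\operatorname{Id}$, and so $F=\kappa$. By Lemma 2.2.2, $g_n\leq\kappa^{-1}\varphi_n^*g_D$ over the image of this branch. Together with the assumed lower bound, this shows that $h_n$ is locally uniformly bounded.

Since $\|B_{g_n}\|<1$, Lemma 2.2.4 applies to the pairs $(\varphi_n^*g_o,g_n)$, and $(h_n)$ is relatively compact in $C^\infty_{\rm loc}$. Any limit of $(g_n)$ is a complete conformal metric for $\varphi$ with $F=\kappa$. By Lemma 2.2.2, it is the horospherical metric of $i$. Hence $\psi_n\to\psi$ and $\psi_n^*\to\psi^*$ in $C^\infty_{\rm loc}$, and the result follows. $\square$

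For the next two lemmas, let $i_n$ and $i$ be finite-type $k$-surfaces defined over the same oriented surface $S=\tilde S\setminus P$, with Weierstrass maps $\varphi_n$ and $\varphi$. We recall the **Hadamard–Stoker theorem** [17]: a complete connected immersed surface of positive curvature in $\mathbb R^3$ is the boundary of a convex set.

**Lemma 2.5.2**

*If $i_n\to i$ locally uniformly, then $\varphi_n\to\varphi$ locally uniformly.*

**Proof:** Let $x_n\to x\in S$. It suffices to show that $N_n(x_n)\to N(x)$. In the Klein model, choose an affine function $\ell$ such that $\ell\circ i$ is positive at $x$ and negative on the boundary of a small disk about $x$. For large $n$, the component of $\{\ell\circ i_n>0\}$ containing $x$ is relatively compact and contains a fixed neighbourhood $V$ of $x$.

A projective map sending $\{\ell=0\}$ to infinity turns this component into a properly immersed surface of positive curvature in $\mathbb R^3$. By the Hadamard–Stoker theorem, it lies on one side of each of its tangent planes. Hence $\langle i_n(y),N_n(x_n)\rangle\leq0$ for all $y\in V$. Any limit $\nu$ of $N_n(x_n)$ is thus a unit vector at $i(x)$ with $\langle i,\nu\rangle\leq0$ over $V$. Since $i$ is LSC, $\nu=N(x)$. $\square$

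The second lemma is topological. It expresses the familiar fact that the images of the marked points are local coordinates on a stratum.

**Lemma 2.5.3**

*Suppose that $\varphi_n\to\varphi$ locally uniformly over $S$. Then, for large $n$ and after reparametrisation, $\varphi_n(x)=\Theta_n(x)\varphi(x)$, where the maps $\Theta_n:\tilde S\to\mathrm{SO}(3)$ converge smoothly to the identity and are locally constant over a fixed neighbourhood of $P$. Here $\mathrm{SO}(3)$ is the group of rotations about $o$.*

**Proof:** About each $p\in P$, choose a small disk which $\varphi$ maps onto a round disk $D_p$ as $w\mapsto w^d$. Let $Q\subset S$ be the compact complement of these disks. Composing $\varphi_n$ with local inverses of $\varphi$ gives orientation-preserving local diffeomorphisms, defined near $Q$, which converge uniformly to the identity. On a small disk about any point they have degree $1$ over that point, so they can be inverted. We obtain embeddings $\alpha_n$ of a neighbourhood of $Q$, converging to the identity, with $\varphi_n\circ\alpha_n=\varphi$. The complement of $\alpha_n(Q)$ in $\tilde S$ consists of disks $U_{p,n}$, each containing the single marked point $p$.

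Let $W\subseteq U_{p,n}$ be the component of $\varphi_n^{-1}(D_p)$ containing an inner collar of $\partial U_{p,n}$. It is a ramified covering of $D_p$ with at most one critical value, so it is a disk covering $D_p$ cyclically. The collar is then its only end, whence $W=U_{p,n}$.

Thus $(\tilde S,P,\varphi_n)$ is obtained from $(Q,\varphi)$ by attaching cyclic coverings of the disks $D_p$, marked and totally ramified over the points $\varphi_n(p)\in D_p$. It is determined by these points up to reparametrisation. Since $D_p$ may be taken arbitrarily small, $\varphi_n(p)\to\varphi(p)$.

Using cut-off functions, choose $\Theta_n$ as in the statement with $\Theta_n(p)\varphi(p)=\varphi_n(p)$ for all $p\in P$. For large $n$, the maps $\Theta_n\varphi$ are also coverings ramified only in $P$, and they converge to $\varphi$. The same description therefore applies to them, with the same points. $\square$

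**Proof of Theorem 1.2.1:** Part (1) is Proposition 2.4.3, and part (2) is Proposition 2.3.3.

For (3a), suppose that the holomorphic maps $\varphi_n\circ u_n$ converge locally uniformly, and hence smoothly, to $\varphi\circ u$. With respect to each of them, the Poincaré metric of $\mathbb D$ satisfies $F\geq-K=1>\kappa$. By Lemma 2.2.2, it is a lower bound for the horospherical metric of $i_n\circ u_n$, and Proposition 2.5.1 applies. The reverse implication holds because the Weierstrass map depends continuously on the $1$-jet of the immersion.

For (3b), each of the three conditions implies that $\varphi_n\to\varphi$ locally uniformly, by Lemma 2.5.2. Reparametrise as in Lemma 2.5.3. Then (i) holds, and $\varphi_n\to\varphi$ in $C^\infty_{\rm loc}$. The metrics $e^{2h_0}\varphi_n^*g_o$ converge smoothly to $g_0$. Over a fixed neighbourhood of $P$ they equal $g_0$ and have the same tensor $B$, since there $\varphi_n$ differs from $\varphi$ by a rotation. For large $n$, they are therefore bounded below by $g_0/2$ and satisfy $F\geq a/2$. By Lemma 2.2.2,
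$$h_n\geq h_0-\tfrac12\log(2\kappa/a).$$
Proposition 2.5.1 now gives $i_n\to i$ in $C^\infty_{\rm loc}$. By (C), $|i_n-\varphi_n|_{\rm Euc}$ and $|i-\varphi|_{\rm Euc}$ are bounded by a fixed multiple of $e^{-h_0}$, which tends to $0$ at $P$. The convergence is therefore uniform in the closed ball. This proves (ii), and hence (iii). $\square$

**Remark:** For the uniform topologies of [15], the restriction to strata cannot be dropped. On $\hat{\mathbb C}$, take $\varphi_\epsilon(z)=z+\epsilon^2/z$ and $P_\epsilon=\{\pm\epsilon,1,\infty\}$, and let $\epsilon\to0$. The horospherical metrics dominate the Poincaré metrics of $\mathbb C\setminus\{\epsilon,1\}$. By (C) and the proof of Proposition 2.5.1, $i_\epsilon\to i_0$ uniformly outside every neighbourhood of $0$.

At a positive local maximum $\delta$ of the signed distance to a plane, $\det A\geq\tanh^2\delta$. Hence, for $\epsilon<r<1$, the set $i_\epsilon(\{|z|\leq r\})$ lies within distance $\tanh^{-1}\sqrt k$ of any half-space which contains $i_\epsilon(\{|z|=r\})$ and has $\pm2\epsilon$ in the interior of its ideal boundary. Taking small half-spaces about $0$ shows that $i_\epsilon\to i_0$ uniformly over $\hat{\mathbb C}$. However, $\varphi_\epsilon$ has degree $2$ and $\varphi_0$ has degree $1$, so the Weierstrass maps do not converge uniformly.

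## 3 - Bibliography.

[1] Ahlfors L. V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.*, **43**, (1938), 359–364

[2] Cheng S. Y., Yau S. T., Hypersurfaces with constant scalar curvature, *Math. Ann.*, **225**, (1977), 195–204

[3] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, (1984), arXiv:2401.12115

[4] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.*, **11**, (2009), 903–939

[5] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, 2nd ed., Springer, (1983)

[6] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[7] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

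[8] Moser J., On Harnack's theorem for elliptic differential equations, *Comm. Pure Appl. Math.*, **14**, (1961), 577–591

[9] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan*, **19**, (1967), 205–214

[10] Quinn K., Asymptotically Poincaré surfaces in quasi-Fuchsian manifolds, arXiv:1811.08828

[11] Schlenker J.-M., Hypersurfaces in $H^n$ and the space of its horospheres, *Geom. Funct. Anal.*, **12**, (2002), 395–435

[12] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, (2006), 509–557

[13] Smith G., Hyperbolic Plateau problems, arXiv:math/0506231

[14] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

[15] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, arXiv:1908.04834

[16] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181

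[17] Stoker J. J., Über die Gestalt der positiv gekrümmten offenen Flächen im dreidimensionalen Raume, *Compositio Math.*, **3**, (1936), 55–88

[18] Yau S. T., A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.*, **100**, (1978), 197–203
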